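\documentclass[a4paper,11pt,reqno,oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{inftheorem}[theorem]{Informal Theorem}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\vb}{\overline v}
\newcommand{\Mb}{\overline M}
\newcommand{\am}{a_{\min}}
\newcommand{\Zt}{\widetilde Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title[Reduced models with single-particle accuracy]{On reduced models with single-particle accuracy for stochastic Cucker--Smale and mean-field dynamics}
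\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Reduced models of noisy particle systems are meant to be cheaper than the particles while retaining their fluctuations. We show that the saving can be almost complete, at an error smaller than the contribution of one particle. For every $\gamma>0$ we construct a Markov model with $N^\gamma$ weighted atoms and cost $N^\gamma$ per time step. It can be coupled to the empirical measure of $N$ particles with error $o(1/N)$, and its weak error is of any prescribed order in $1/N$. This holds in every dimension and for all initial configurations with bounded velocities. It covers smooth mean-field diffusions with possibly degenerate noise, and Cucker--Smale systems with common, additive or independent multiplicative noise. The model preserves positivity and flocking. For positive kernels, the pathwise estimate is uniform in time for common noise of any strength and for small independent multiplicative noise. The closure behind the model is a quadrature with integer multiplicities.
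\end{abstract}

\maketitle

\section{Introduction}

This paper asks how many degrees of freedom are needed to reproduce $N$ noisy interacting particles together with their fluctuations. Our guiding example is the stochastic Cucker--Smale system on $\T^d\times\R^d$,
\begin{equation}\label{CS}\tag{CS}
\begin{cases}
\dd x_i=v_i\dd t,\\
\dd v_i=N^{-1}\sum_{j=1}^Na(x_i-x_j)(v_j-v_i)\dd t+\dd n_i,\qquad i=1,\dots,N.
\end{cases}
\end{equation}
The kernel $a$ is smooth, even and non-negative. We write $\vb=N^{-1}\sum_iv_i$ and $u_i=v_i-\vb$, and flocking means that the $u_i$ tend to zero. We consider three noises. In each of them $\sigma\ne0$, the processes $B,B_1,\dots,B_N$ are independent Brownian motions in $\R^d$, and $\odot$ is the componentwise product.

\textbf{Common noise.} All particles feel one random environment: $\dd n_i=\sigma u_i\odot\dd B$.

\textbf{Independent multiplicative noise.} Each particle has its own noise, which vanishes at alignment: $\dd n_i=\sigma u_i\odot\dd B_i$.

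\textbf{Additive noise.} This is the noise that leads to Dean--Kawasaki equations: $\dd n_i=\sigma\dd B_i$.

A direct time step of \eqref{CS} costs at least $N$ operations. The mean-field limit removes this cost, but for the last two noises it discards fluctuations of size $N^{-1/2}$. Arora, Cornalba and Djurdjevac \cite{ACD26} therefore proposed reduced SPDEs for the densities
\[
\rho=N^{-1}\sum_i\delta_{x_i},\qquad \boldsymbol j=N^{-1}\sum_iv_i\delta_{x_i},
\]
closed by assuming that the velocities are nearly aligned. In $d=1$ they prove flocking for constant kernels or under smallness assumptions. For common noise they bound the error in terms of the initial velocity spread, and this bound does not vanish as $N\to\infty$. They give no error estimate for independent noise, leave additive noise open, and ask whether carrying more moments is worth the cost.

We show that more moments give essentially all that one could ask for, provided that they are taken locally in phase space and closed by a quadrature with \emph{integer} multiplicities. The resulting model is a Markov chain of weighted atoms rather than an SPDE. Each of its states is a configuration of $N$ particles in which most particles coincide. Its noise is therefore that of $N$ particles, also in regions of low density.

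\subsection{Mathematical strategy and main results}

The construction has two ingredients.
\begin{itemize}
\item \emph{Splitting.} Coinciding particles that receive independent, finitely valued increments are advanced by one multinomial draw.
\item \emph{Merging.} Particles in a cell of side $\delta$ are moved onto fewer points, without changing their moments of degree at most $p$.
\end{itemize}
The error analysis proceeds as follows.
\begin{enumerate}[label=\emph{Step \arabic*:},leftmargin=*]
\item \emph{Reduction to bounded moves.} Merging is a sequence of moves, each involving a number of particles that does not depend on $N$.
\item \emph{Symmetry.} The conditional expectation of an observable is a symmetric function of the particles. Its Taylor polynomial of degree $p$ is therefore unchanged by a move.
\item \emph{Sensitivity.} For observables built from the unnormalised sums $\sum_i\varphi(x_i,v_i)$, each derivative in a bounded number of particles costs only a small power of $N$. The Cucker--Smale force is not Lipschitz, and we move its bad part into a change of measure.
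\item \emph{Summation.} There are polynomially many moves, and each costs about $\delta^{p+1}$. Taking $\delta$ to be a small negative power of $N$, and then $p$ large, gives the weak estimate.
\item \emph{Coupling.} The weak estimate becomes a total variation estimate after a slight Gaussian blur of the observed path. This gives the pathwise estimate.
\end{enumerate}

\subsubsection{Main results}

\begin{inftheorem}[independent noises]
Let $\gamma\in(0,1)$ and $k\ge1$. Consider \eqref{CS} with additive or independent multiplicative noise, or any smooth Lipschitz mean-field diffusion, on a bounded time interval. With probability $1-N^{-k}$ the reduced model uses at most $N^\gamma$ atoms and $N^\gamma$ operations per step. Its empirical measure can be coupled to that of the particles with error $N^{-1-\beta}$, for some $\beta>0$. Expectations of smooth functions of the sums $\sum_i\varphi(x_i,v_i)$ are reproduced up to $O(N^{-k})$. See Theorem \ref{thm:main}.
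\end{inftheorem}

\begin{inftheorem}[flocking and uniformity in time]
Let $\am=\min a>0$. With independent multiplicative noise and a small time step, the reduced model flocks whenever $\sigma^2<2\am$ (Proposition \ref{prop:flock}). If $\sigma^2/\am$ is small, the error $N^{-1-\beta}$ holds for all times in the frame of the flock (Theorem \ref{thm:uniform}). With common noise of any strength, $n$ atoms give an error $O(n^{-k})$, uniformly in time and in $N$ (Theorem \ref{thm:common}). The initial velocity spread and the oscillation of $a$ need not be small.
\end{inftheorem}

\begin{remark}[scope]
The results are asymptotic. The constants grow quickly as $\gamma\to0$, and we make no claim about performance at a given $N$. The reduction concerns the cost of a time step. The reduced model matches the Euler scheme for the particles at the same step size, and matches the continuous dynamics when the step is a sufficiently high power of $1/N$. The couplings for independent noise are not claimed to be adapted.
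\end{remark}

\subsection{Literature review}

The Cucker--Smale model was introduced in \cite{CS07}. Stochastic versions are studied in \cite{AH10,CDP18}, and the condition $\sigma^2<2\am$ for mean-square flocking appears in \cite{CDP18}. The reduced equations of \cite{ACD26} build on the deterministic ones of \cite{ZCDD24}.

The closest quantitative results concern the Dean--Kawasaki equation \cite{Dea96}, whose only solutions are particle systems \cite{KLvR19}. Discretisations with weak error of arbitrary order were obtained in \cite{CF23} for independent Brownian particles and in \cite{CFIR23} for interacting ones. These allow coarse grids. They concern observables at the scale $N^{-1/2}$, and need elliptic noise and a density bounded from below. The positivity-preserving approximations of \cite{DKP24,DJP26} allow vanishing densities, but have a fixed order. The paper \cite{DDP26} shows that spectral regularisation loses its superpolynomial accuracy at vacuum. For degenerate noise, \cite{CWZ26} obtains first order in the mesh size for non-interacting active particles with positive density, and leaves higher order open. Theorem \ref{thm:main} needs neither ellipticity nor a lower bound on the density. It also resolves the scale $1/N$, both weakly and pathwise.

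Several of our tools have precedents. Local moment matching with real weights is the recombination method of Litterer and Lyons \cite{LL12}, which approximates the law of one diffusion. It is also used to merge particles in gas dynamics \cite{OT26}. Multinomial updates of integer populations on a fixed lattice are standard, see \cite{KNBGD17}. Lemma \ref{lem:quad} is a version for cubes of the degree principle of Timofte \cite{Tim03} and its multisymmetric extension by G\"orlach, Riener and Wei{\ss}er \cite{GRW16}. The binary bookkeeping follows \cite{BS80}, the telescoping is Lindeberg's method \cite{Cha06}, and Lemma \ref{lem:euler} is a generalised coupling in the spirit of \cite{HMS11}. The new point is that recombination with integer weights preserves the law of the interacting $N$-particle system, and not only its mean.

\subsection{Notation}

We set $\T=\R/\mathbb Z$. The phase space is $\mathcal X=\T^{d_1}\times\R^{d_2}$, of dimension $D=d_1+d_2$, with points $z=(x,v)$. For \eqref{CS}, $d_1=d_2=d$. A configuration $Z=(z_1,\dots,z_N)$ has empirical measure $\mu_Z=N^{-1}\sum_i\delta_{z_i}$ and velocity spread
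\[
M(Z)=\Big(N^{-1}\sum_i|u_i|^2\Big)^{1/2}.
\]
Euclidean and operator norms are written $|\cdot|$, and $\|\cdot\|_q$ is the norm of $L^q(\Prob)$. The $r$-th derivative is $\mathrm D^r$. Errors are measured by
\[
\|\mu\|_{-\ell}=\sup_{\varphi\in\mathcal T_\ell}|\langle\mu,\varphi\rangle|,\qquad
\mathcal T_\ell=\{\varphi\in C^\ell(\mathcal X):|\mathrm D^r\varphi(x,v)|\le1+|v|^2\text{ for }0\le r\le\ell\}.
\]
This norm controls $\rho$, $\boldsymbol j$ and the kinetic energy density in a negative Sobolev space on the torus.

The initial configuration is always deterministic and arbitrary, subject to $\max_i|v_i(0)|\le R_0$. Random data are covered by conditioning. For $\delta^{-1}\in\mathbb N$, a \emph{cell} is a closed cube of the grid of mesh $\delta$ in $\mathcal X$. A point on a common face is assigned to one cell by a fixed rule.

\section{The reduced model for common noise}

\subsection{Closure by integer quadrature}

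Two families $(z_i)_{i\le n}$ and $(z_i')_{i\le n}$ in a cell are \emph{$p$-equivalent} if $\sum_iP(z_i)=\sum_iP(z_i')$ for every polynomial $P$ of degree at most $p$ on that cell.

\begin{lemma}\label{lem:quad}
Every family of $n$ points in a cell is $p$-equivalent to a family of $n$ points in the same cell which takes at most $(p+2)^D$ distinct values.
\end{lemma}

\begin{proof}
Rescale the cell to $Q=[-1,1]^D$. For $\eta>0$ let $(y_i)\in Q^n$ minimise
\[
\sum_{|\alpha|\le p}\Big(\sum_iy_i^\alpha-\sum_iz_i^\alpha\Big)^2+\eta\sum_i\sum_{c=1}^Dy_{i,c}^{p+1}.
\]
Comparison with $(z_i)$ shows that the first sum is at most $2\eta nD$. The derivative in $y_{i,c}$ equals $\eta(p+1)(y_{i,c}^p+P_c(y_i))$. Here $P_c$ is a polynomial of degree at most $p-1$, whose coefficients depend on the minimiser but not on $i$. This derivative vanishes unless $y_{i,c}=\pm1$. Every point $y$ of the set $S=\{y_1,\dots,y_n\}$ therefore satisfies
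\[
(1-y_c^2)\big(y_c^p+P_c(y)\big)=0,\qquad c=1,\dots,D.
\]
On $S$, the monomial $y_c^{p+2}$ thus equals a polynomial of lower degree. By induction on the degree, every polynomial agrees on $S$ with a combination of the $(p+2)^D$ monomials whose exponents are all at most $p+1$. Every function on a finite set is a polynomial, so $|S|\le(p+2)^D$. Now let $\eta\to0$ along a convergent subsequence. The number of distinct values cannot increase in the limit.
\end{proof}

\begin{lemma}\label{lem:taylor}
Divide the labels $1,\dots,n$ into groups and assign a cell to each group. Let $U$ be a $C^{p+1}$ function on the corresponding product of $n$ cells, invariant under permutations within each group. Suppose that $|\mathrm D^{p+1}U[\zeta,\dots,\zeta]|\le A$ whenever $\max_i|\zeta_i|\le1$. If $Z$ and $Z'$ are $p$-equivalent in each group, then
\[
|U(Z)-U(Z')|\le C_{p,D}\,A\,\delta^{p+1}.
\]
\end{lemma}

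\begin{proof}
Expand $U$ to order $p$ at the configuration in which each point is the centre of its cell. The remainders obey the stated bound. In the variables of one group, the Taylor polynomial is symmetric of degree at most $p$. It is therefore a combination of sums $\sum z_{i_1}^{\alpha_1}\cdots z_{i_l}^{\alpha_l}$ over distinct labels, with $\sum_r|\alpha_r|\le p$. Such a sum equals $\prod_r\sum_iz_i^{\alpha_r}$ minus sums of the same type with fewer labels. By induction it is a function of the power sums of degree at most $p$. Replacing $Z$ by $Z'$ one group at a time thus leaves the Taylor polynomial unchanged.
\end{proof}

\subsection{The model and its error}

Under common noise, coinciding particles stay together. We apply Lemma \ref{lem:quad} once, in each cell at time zero. This gives at most $C_{p,d,R_0}\delta^{-2d}$ atoms $(x_b,v_b)$ with multiplicities $N_b$, which evolve by
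\begin{equation}\label{eq:common}
\dd x_b=v_b\dd t,\qquad \dd v_b=\sum_c\frac{N_c}Na(x_b-x_c)(v_c-v_b)\dd t+\sigma(v_b-\vb)\odot\dd B.
\end{equation}
This is itself a solution of \eqref{CS}, so it inherits the flocking properties of the particles.

\begin{theorem}\label{thm:common}
Let $\am>0$ and $p\ge1$. Let $\mu_t$ and $\nu_t$ be the empirical measures of \eqref{CS} with common noise and of \eqref{eq:common}, driven by the same $B$. Then
\[
\sup_{t\ge0}\|\mu_t-\nu_t\|_{-(p+1)}\le\mathcal C\,\delta^{p+1},
\]
where $\mathcal C$ is almost surely finite and depends only on $B,\sigma,a,d,p$ and $R_0$.
\end{theorem}

The proof is in Appendix \ref{app:common}. This is the easy case, since the noise creates no new atoms. Integer multiplicities become essential in the next section.

\section{The reduced model for independent noise}

\subsection{Derivation}

We consider systems on $\mathcal X^N$ of the form
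\begin{equation}\label{PS}
\dd z_i=f_i(Z)\dd t+\Sigma_i(Z)\dd B_i,\qquad i=1,\dots,N,
\end{equation}
with independent Brownian motions $B_i$ in $\R^{d_B}$.

\begin{assumption}\label{ass}
The system \eqref{PS} is one of the following.
\begin{enumerate}[label=(M\arabic*)]
\item A mean-field diffusion: $(f_i,\Sigma_i)(Z)=H\big(z_i,N^{-1}\sum_j\mathcal K(z_i,z_j)\big)$. The maps $H$ and $\mathcal K$ are smooth, take values in Euclidean spaces, and have bounded derivatives of every order $r\ge1$.
\item The system \eqref{CS} with additive noise.
\item The system \eqref{CS} with independent multiplicative noise.
\end{enumerate}
\end{assumption}

Class (M1) contains overdamped and underdamped Langevin particles and active Brownian particles with smooth interactions. In all three cases the coefficients are smooth and of linear growth, so \eqref{PS} has a unique global solution $Z(t)$. Its Euler scheme with step $h$ is
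\begin{equation}\label{EM}
z_{i,n+1}=z_{i,n}+hf_i(Z_n)+\sqrt h\,\Sigma_i(Z_n)\xi_{i,n+1},\qquad Z_0=Z(0),
\end{equation}
where the $\xi_{i,n}$ are independent standard Gaussian vectors.

\begin{definition}[reduced model]\label{def:model}
Fix $p\ge2$, $\delta$ and $h$, and put $m=(p+2)^D+1$. A \emph{packet} is a set of $2^l$ particles at one point. Only the point and the integer $l\ge0$ are stored.
\begin{itemize}
\item \emph{Merging.} As long as some cell contains $m$ packets of equal size, move them to $m$ points given by Lemma \ref{lem:quad}, and unite two packets that now coincide.
\item \emph{Splitting.} Apply \eqref{EM}, giving the components of the $\xi_i$ the $(p+1)$-point Gauss--Hermite law, which has the Gaussian moments up to order $2p+1$. The particles of a packet are then distributed multinomially over $(p+1)^{d_B}$ points. Write each occupation number in binary to obtain new packets.
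\end{itemize}
The configuration $\Zt_0$ is obtained by merging the $N$ initial particles. The configuration $\Zt_{n+1}$ is obtained from $\Zt_n$ by splitting and then merging.
\end{definition}

Merging terminates because each union lowers the number of packets. All choices are made by fixed rules. In particular, we use one semialgebraic map on $([-1,1]^D)^m$ to select the new points. It exists by definable choice \cite[Chapter 6]{vdD98} and does not depend on $N$, $\delta$ or $h$. We count as one operation an evaluation of this map or of $a$, $H$ or $\mathcal K$, an arithmetic operation, a comparison, a rounding, or a binomial draw. The preparation of $\Zt_0$ has to read all $N$ particles. It is done once for all realisations and is not counted.

The three measures to be compared are
\[
\mu_t=\mu_{Z(t)},\qquad\mu^h_t=\mu_{Z_{\lfloor t/h\rfloor}},\qquad\nu_t=\mu_{\Zt_{\lfloor t/h\rfloor}}.
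\]

\subsection{Flocking results}

The measure $\nu_t$ is a probability measure, and merging conserves momentum and kinetic energy exactly. Flocking follows from this. Note that the total variation norm of $\boldsymbol j-\vb\rho$ is at most $M$.

\begin{proposition}\label{prop:flock}
Consider (M3) with $h\|a\|_\infty\le1$, and put $\varrho=(1-h\am)^2+\sigma^2h$. For both $M_n=M(\Zt_n)$ and $M_n=M(Z_n)$,
\[
\E[M_{n+1}^2\mid\mathcal F_n]\le\varrho M_n^2,
\]
where $(\mathcal F_n)$ is the filtration of the chain. If $\sigma^2<2\am-h\am^2$, then $M_n\to0$ exponentially, in mean square and almost surely.
\end{proposition}

\subsection{Error analysis}

The following is our main result.

\begin{theorem}\label{thm:main}
Let $\gamma\in(0,1)$ and $k,K\ge1$. Set $\beta=\gamma/(20D)$ and $\delta=\lceil N^{5\beta}\rceil^{-1}$. There are integers $p$ and $\ell$, depending only on $\gamma,k,K,D$, with the following property. For every system in Assumption \ref{ass} and all $T,R_0>0$, there is $N_0$ such that the statements below hold for $N\ge N_0$ and $N^{-K}\le h\le N^{-\gamma}$.
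\begin{enumerate}[label=(\alph*)]
\item \emph{Cost.} With probability at least $1-N^{-k}$, every step of the reduced model up to time $T$ uses at most $N^\gamma$ packets and $N^\gamma$ operations.
\item \emph{Weak error.} For $t_1,\dots,t_L\in[0,T]$, $\varphi_1,\dots,\varphi_L\in\mathcal T_\ell$ and $G\in C_b^\ell(\R^L)$,
\[
\Big|\E G\big((N\langle\mu^h_{t_l},\varphi_l\rangle)_{l\le L}\big)-\E G\big((N\langle\nu_{t_l},\varphi_l\rangle)_{l\le L}\big)\Big|\le C_{L,p}\|G\|_{C^\ell}N^{-k}.
\]
\item \emph{Pathwise error.} There is a coupling of the two processes such that
\[
\Prob\Big(\sup_{t\le T}\|\mu_t^h-\nu_t\|_{-\ell}>N^{-1-\beta}\Big)\le N^{-k}.
\]
\item \emph{Continuous time.} There is $K_0$, depending only on $k$, such that (b) and (c) hold with $\mu$ in place of $\mu^h$ if also $h\le N^{-K_0}$.
\end{enumerate}
\end{theorem}

In (b), a single particle changes the argument of $G$ by an amount of order one. The usual statement for fluctuations follows by composing $G$ with $y\mapsto N^{-1/2}(y-y_0)$. With $h=N^{-\gamma}$, the theorem samples a whole trajectory of the $N$-particle scheme in $O(N^{2\gamma})$ operations.

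For an infinite horizon we use the frame of the flock, because any difference between final velocities eventually separates two flocks. Let $\mu_t^\flat$ be the image of $\mu_t$ under $(x,v)\mapsto(x-\int_0^t\vb,\,v)$. Define $\mu_t^{h,\flat}$ and $\nu_t^\flat$ in the same way, each with its own mean velocity and with upper limit $h\lfloor t/h\rfloor$. After the time
\[
T_N=(2k+14)\,\am^{-1}\log N
\]
the velocity spread is negligible, and we \emph{switch off} the noise of the reduced model. That is, from step $\lfloor T_N/h\rfloor$ on, the packets follow \eqref{EM} with $\xi=0$ and are no longer merged.

\begin{theorem}\label{thm:uniform}
Consider (M3) with $\am>0$, with the parameters of Theorem \ref{thm:main} and the noise of the reduced model switched off at $T_N$. There is $c=c(\gamma,k,K,d)>0$ such that the following holds if $\sigma^2\le c\,\am$. For every $R_0$, all sufficiently large $N$ and $N^{-K}\le h\le N^{-\gamma}$, the cost bound (a) holds with $T=\infty$, and there is a coupling with
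\[
\Prob\Big(\sup_{t\ge0}\|\mu_t^{h,\flat}-\nu_t^\flat\|_{-\ell}>N^{-1-\beta}\Big)\le N^{-k}.
\]
There is $K_0=K_0(k,d,a)$ such that the same holds with $\mu^\flat$ in place of $\mu^{h,\flat}$ if also $h\le N^{-K_0}$.
\end{theorem}

Proposition \ref{prop:flock} is proved in Appendix \ref{app:apriori}. The two theorems are proved in Appendix \ref{app:error}, using the sensitivity estimate of Appendix \ref{app:sens}.

\section{Conclusion and future work}

For smooth observables, the law of a smooth mean-field system of $N$ particles can be carried by $N^\gamma$ atoms, down to and below the scale of one particle. Degenerate noise and vacuum are no obstruction. For Cucker--Smale dynamics this gives reduced models with vanishing error for all three noises, in every dimension and far from alignment.

Three questions remain. The first is to find a fast implementation of the merging map and to test the model numerically. The second is to extend Theorem \ref{thm:uniform} to the whole range $\sigma^2<2\am$. The third is whether an SPDE with Gaussian noise can reach comparable accuracy for inertial systems with vacuum.

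\appendix

\section{Error proof for common noise}\label{app:common}

\begin{proof}[Proof of Theorem \ref{thm:common}]
The mean velocity is conserved. Let $\mathcal E(t)$ be the diagonal matrix with entries $\exp(\sigma B_c(t)-\sigma^2t/2-\am t)$, $c\le d$. Almost surely it decays exponentially. Put $y_i=x_i-\vb t$ and $\hat u_i=\mathcal E^{-1}u_i$. Since $\sum_i\hat u_i=0$, It\^o's formula gives
\[
\frac{\mathrm dy_i}{\mathrm dt}=\mathcal E\hat u_i,\qquad \frac{\mathrm d\hat u_i}{\mathrm dt}=N^{-1}\sum_j\big(a(y_i-y_j)-\am\big)(\hat u_j-\hat u_i).
\]
For given $y$, the second equation generates contractions for the norm $\max_i|\cdot|$.

Differentiate $r$ times with respect to the initial configuration, in a direction $\zeta$ with $\max_i|\zeta_i|\le1$. Let $Y_r(t)$ and $U_r(t)$ be the suprema, over $i$ and over $[0,t]$, of the norms of the derivatives of $y_i$ and $\hat u_i$. Then $U_0\le C$. We claim that $Y_r\le\mathcal C$ and $U_r(t)\le\mathcal C(1+t)^r$ for $1\le r\le p+1$. If this holds for lower orders, Duhamel's formula gives
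\[
U_r(t)\le CtY_r(t)+\mathcal C(1+t)^r,\qquad Y_r(t)\le1+\int_0^t|\mathcal E|U_r.
\]
Gr\"onwall's lemma proves the claim.

Both initial configurations have the same mean velocity $\vb_0$. Keeping $\vb_0$ fixed, regard
\[
U=N^{-1}\sum_i\varphi\big(y_i(t)+\vb_0t,\ \vb_0+\mathcal E(t)\hat u_i(t)\big),\qquad\varphi\in\mathcal T_{p+1},
\]
as a function of the initial configuration. It is symmetric, and $|\mathrm D^{p+1}U[\zeta,\dots,\zeta]|\le\mathcal C$ uniformly in $t$, $N$ and $\varphi$. Apply Lemma \ref{lem:taylor}.
\end{proof}

\section{Flocking and a priori bounds for independent noise}\label{app:apriori}

\subsection{Parameters}

For the proofs of Theorems \ref{thm:main} and \ref{thm:uniform} we set
\[
\varepsilon=\frac\beta{2D+14},\qquad\Lambda=N^\varepsilon,\qquad\lambda=N^{3\beta}.
\]
Let $p$ be the smallest even integer with $p\ge(K+k+4)/\varepsilon$. Put $\ell=p+2D+2$ and $q=(p+1)(p+2)$. We treat two regimes together.
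\begin{itemize}
\item In the \emph{finite regime}, $T\ge1$ is fixed and $\theta=1$.
\item In the \emph{long regime}, the model is (M3), $T=T_N$ and $\sigma^2\le c\,\am$. The constant $c\le1/2$ is chosen below in terms of $\gamma,k,K,d$. We fix $\theta\in(0,1]$, independent of $N$, with $\theta(1+3\|\nabla a\|_\infty)T_N\le\frac12\log\Lambda$.
\end{itemize}
Write $t_n=nh$ and $n_T=\lfloor T/h\rfloor$. Constants $C$ may depend on the model, on $R_0$ and on the fixed parameters. They do not depend on $N$, $h$, time indices, sets of labels or configurations. We take $N$ large, so that in particular $1\le T\le\Lambda$ and $n_T+1\le N^{K+1}$.

For (M3) put $\Mb(t)=2R_0e^{(\sigma^2-\am)t/2}+\theta^2$, and otherwise put $\Mb=\infty$. The \emph{good sets} are
\[
\mathcal G_n=\{Z:\max_i|v_i|\le\Lambda,\ M(Z)\le\Mb(t_n)\}.
\]

We will often use the following inequality, cf.\ \cite{Pin94}. If $r\ge2$, the variables $X,Y$ take values in a Hilbert space, and $\E[Y\mid X]=0$, then
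\begin{equation}\label{eq:mart}
\|X+Y\|_r^2\le\|X\|_r^2+(r-1)\|Y\|_r^2.
\end{equation}
Indeed, $t\mapsto\|X+tY\|_r^2$ has derivative zero at $0$, and its second derivative is at most $2(r-1)\|Y\|_r^2$ by H\"older's inequality. By iteration, martingale differences satisfy $\|\sum Y_n\|_r^2\le(r-1)\sum\|Y_n\|_r^2$.

\subsection{Flocking}

\begin{proof}[Proof of Proposition \ref{prop:flock}]
Write $a_{ij}=a(x_i-x_j)$ and $A_i=N^{-1}\sum_ja_{ij}$. Since $\sum_ju_j=0$, one step of \eqref{EM} maps $u$ to
\begin{equation}\label{eq:ustep}
u_i'=(Pu)_i+\sigma\sqrt h\Big(u_i\odot\xi_i-N^{-1}\sum_ju_j\odot\xi_j\Big),
\end{equation}
where $(Pu)_i=(1-hA_i)u_i+hN^{-1}\sum_j(a_{ij}-\am)u_j$. The matrix $P$ is symmetric and has non-negative entries with row sums $1-h\am$. Its norm on every $\ell^r$ is therefore at most $1-h\am$. As $\sum_i(Pu)_i=0$,
\begin{equation}\label{eq:energy}
|u'|^2=|Pu|^2+2\sigma\sqrt h\sum_i(Pu)_i\cdot(u_i\odot\xi_i)+\sigma^2h\sum_i|u_i\odot\xi_i|^2-\frac{\sigma^2h}N\Big|\sum_iu_i\odot\xi_i\Big|^2.
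\end{equation}
Take conditional expectations, and recall that merging does not change $M$. The almost sure statement follows because $\varrho^{-n}M_n^2$ is a non-negative supermartingale.
\end{proof}

\subsection{Localisation}

\begin{lemma}\label{lem:good}
In both regimes, each of the chains $Z$ and $\Zt$ satisfies
\begin{equation}\label{eq:good}
\max_i|v_{i,n}|\le\Lambda/2\quad\text{and}\quad M_n\le\Mb(t_n)/2\qquad\text{for all }n\le n_T
\end{equation}
with probability at least $1-CN^{-k-1}$.
\end{lemma}

\begin{proof}
\emph{Step 1: velocities.} Put $\tn y=(\E N^{-1}\sum_i|y_i|^p)^{1/p}$. Since $p$ is even, merging leaves $\vb$, $\sum_i|v_i|^p$ and $\sum_i|u_i|^p$ unchanged. We apply \eqref{eq:mart} with the label $i$ chosen uniformly at random.

In all three models $|f_i|+|\Sigma_i|\le C(1+|v_i|+N^{-1}\sum_j|v_j|)$. Hence $\tn{v_{n+1}}^2\le(1+Ch)\tn{v_n}^2+Ch$, and $\tn{v_n}\le C$ in the finite regime. In the long regime, \eqref{eq:ustep} gives
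\[
\tn{u_{n+1}}^2\le\big((1-h\am)^2+C_{p,d}\,\sigma^2h\big)\tn{u_n}^2\le(1-h\am/2)\tn{u_n}^2
\]
if $c$ is small. The mean velocity is a martingale, and $\|\vb_n-\vb_0\|_p^2\le Ch\sum_l\tn{u_l}^2\le C$. So again $\tn{v_n}\le C$. By Markov's inequality, the first bound in \eqref{eq:good} fails with probability at most $CN^{K+2}\Lambda^{-p}\le CN^{-k-1}$.

\emph{Step 2: the spread in (M3).} Let $\Delta_{n+1}=M_{n+1}^2-\E[M_{n+1}^2\mid\mathcal F_n]$. The first two random sums in \eqref{eq:energy} have conditionally independent terms. After conditional centring, their $L^{p/2}$ norms are at most $C\sqrt N$, by \eqref{eq:mart} and $\tn{u_n}\le C$. Likewise $\|\sum_iu_i\odot\xi_i\|_p^2\le CN$. Thus $\|\Delta_{n+1}\|_{p/2}\le C\sqrt{h/N}$.

Proposition \ref{prop:flock} gives $M_n^2\le\varrho^nR_0^2+\sum_{l\le n}\varrho^{n-l}\Delta_l$, and $\varrho^n\le e^{(\sigma^2-\am)t_n}\le C$. The last sum has $L^{p/2}$ norm at most $C\sqrt{T/N}$. It exceeds $N^{-1/4}$ for some $n\le n_T$ with probability at most $CN^{K+1-p/10}\le CN^{-k-1}$. Otherwise $M_n\le R_0e^{(\sigma^2-\am)t_n/2}+N^{-1/8}\le\Mb(t_n)/2$.
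\end{proof}

\section{Sensitivity to a bounded number of particles}\label{app:sens}

\subsection{The observable}

Let $\Xi$ be the set of $\omega\in(2\pi\mathbb Z)^{d_1}\times(\frac\pi{2\Lambda}\mathbb Z)^{d_2}$ with $|\omega|\le\Lambda$. It has at most $C\Lambda^{2D}$ elements. Define
\[
\Phi(Z)=\Big(\sum_{i=1}^Ne^{\mathrm i\omega\cdot z_i}\Big)_{\omega\in\Xi}.
\]
For a path $(Z_0,\dots,Z_{n_T})$, let $X$ be the real vector whose blocks are $\Phi(Z_0)$ and the increments $\Phi(Z_{n'})-\Phi(Z_n)$ over all dyadic intervals $[n,n']=[j2^l,(j+1)2^l]\subset[0,n_T]$, $l\ge0$. It has at most $N^{K+2}$ coordinates. Each $\Phi(Z_n)$ is a sum of at most $C\log N$ blocks.

To localise smoothly, set
\[
\Theta=\sum_{n\le n_T}\Big(\sum_ie^{|v_{i,n}|^2-\Lambda^2}+e^{\Lambda(M(Z_n)^2-\Mb(t_n)^2)}\Big),
\]
where $e^{-\infty}=0$. If $\Theta\le1$, then $Z_n\in\mathcal G_n$ for all $n$. If \eqref{eq:good} holds, then $\Theta\le1/2$. Fix a smooth $\chi:\R\to[0,1]$ which equals $1$ on $[0,1/2]$ and $0$ on $[1,\infty)$. Let $G$ be a $C^{p+1}$ function of $X$ with
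\begin{equation}\label{eq:G}
|\mathrm D^rG|\le\lambda^r\qquad\text{for }0\le r\le p+1,
\end{equation}
and put $F=G(X)\chi(\Theta)$.

Fix $n_0\le n_T$ and any past $Z_0,\dots,Z_{n_0-1}$. Let $(Y_n)_{n\ge n_0}$ follow the Gaussian scheme \eqref{EM} from $Y_{n_0}=Z$, and define
\[
V_{n_0}(Z)=\E F(Z_0,\dots,Z_{n_0-1},Y_{n_0},\dots,Y_{n_T}).
\]
Since $F$ depends only on empirical measures, $V_{n_0}$ is symmetric in the particles.

\begin{proposition}\label{prop:sens}
The function $V_{n_0}$ is $C^{p+1}$. If $\zeta$ vanishes outside a set $I$ of $m$ labels and $\max_i|\zeta_i|\le1$, then for all $Z$ and all pasts
\[
|\mathrm D^{p+1}V_{n_0}(Z)[\zeta,\dots,\zeta]|\le CN^{4\beta(p+1)}.
\]
\end{proposition}

\subsection{Bounds on the coefficients}

A perturbation of the particles in $I$ should move each other particle by about $1/N$. We encode this in the weights $w_i=1$ for $i\in I$ and $w_i=N\Lambda^{-4}$ for $i\notin I$. Put
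\[
|y|_w^2=\sum_iw_i|y_i|^2,\qquad\|\zeta\|^2=\theta^2|\zeta^x|_w^2+|\zeta^v|_w^2.
\]
For sequences of matrices we use the Frobenius norm of $y_i$. We have $|y|\le|y|_w$, and Cauchy--Schwarz gives
\begin{equation}\label{eq:l1}
\sum_{i\in I}|y_i|\le\sqrt m\,|y|_w,\qquad\sum_{i\notin I}|y_i|\le\Lambda^2|y|_w.
\end{equation}
The constant sequence $\one$ has $|\one|_w\le2N\Lambda^{-2}$. Hence, for $c_j\ge0$,
\begin{equation}\label{eq:avg}
\Big|\Big(N^{-1}\sum_jc_j|y_j|\Big)\one\Big|_w\le2\Big[\Big(N^{-1}\sum_jc_j^2\Big)^{1/2}+\sqrt m\,\Lambda^{-2}\max_jc_j\Big]|y|_w.
\end{equation}

We decompose the drift as $f_i=b_i+\Sigma_ig_i$. In (M1) we take $g=0$. In (M2) we take $b_i=(v_i,0)$, and $g_i$ is the alignment force divided by $\sigma$. In (M3) we take
\[
b_i=\Big(v_i,\ N^{-1}\sum_ja_{ij}u_j\Big),\qquad g_i=-\sigma^{-1}A_i\,(1,\dots,1).
\]
Let $J\zeta=\mathrm Db[\zeta]+\mathrm D\Sigma[\zeta]g$, with products taken particle by particle. This is the linearised drift with $g$ frozen. In (M3), freezing $g$ removes the unbounded term $u_i\,\mathrm DA_i[\zeta]$.

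\begin{lemma}\label{lem:coef}
The following bounds hold on $\mathcal G_n$, for $n\le n_T$.
\begin{enumerate}[label=(\roman*)]
\item We have $|f_i|+|\Sigma_i|\le C\Lambda$. For $1\le l\le p+1$, the maps $\mathrm D^lb$, $\mathrm D^l\Sigma$, $(\mathrm D^l\Sigma)g$ and $\mathrm D^lg$ send $(\zeta^1,\dots,\zeta^l)$ to sequences whose norm $|\cdot|_w$ is at most $C\Lambda\prod_r\|\zeta^r\|$.
\item There are deterministic $\kappa_n,\varsigma\ge0$ such that
\[
\|\zeta+hJ\zeta\|\le(1+h\kappa_n)\|\zeta\|,\qquad|\mathrm D\Sigma[\zeta]|_w\le\varsigma\|\zeta\|,\qquad h\sum_{n<n_T}\kappa_n+q^2\varsigma^2T\le\log\Lambda+C.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
In each model $g_i$ is bounded or $\Sigma_i$ is constant. By the chain rule, the $i$-th entry of each sequence in (i) is at most
\[
C\Lambda\Big(|\zeta^1_i|+N^{-1}\sum_j|\zeta_j^1|\Big)\prod_{r\ge2}\max_j|\zeta_j^r|.
\]
So (i) follows from \eqref{eq:avg} with $c_j=1$. In (M1) and (M2), the same bound holds for $J$ and $\mathrm D\Sigma$ without the factor $\Lambda$. This proves (ii) with $\kappa_n,\varsigma\le C$.

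In (M3), $\mathrm D\Sigma_i[\zeta]$ has the single block $\sigma\operatorname{diag}(\zeta_i^v-N^{-1}\sum_j\zeta_j^v)$. By \eqref{eq:avg} we may take $\varsigma=4|\sigma|$. Moreover $J\zeta=(\zeta^v,\ \mathcal L\zeta^v+\mathcal R\zeta^x)$, where
\[
(\mathcal Ly)_i=N^{-1}\sum_ja_{ij}(y_j-y_i),\qquad(\mathcal Ry)_i=N^{-1}\sum_j\big(\nabla a(x_i-x_j)\cdot(y_i-y_j)\big)u_j.
\]
In $\sum_iw_iy_i\cdot(\mathcal Ly)_i$, the pairs inside $I$ and the pairs inside its complement give a non-positive contribution, since $a_{ij}=a_{ji}\ge0$. For mixed pairs we drop the terms $-a_{ij}|y_i|^2$ and use \eqref{eq:l1}:
\[
\sum_iw_iy_i\cdot(\mathcal Ly)_i\le2\|a\|_\infty\Lambda^{-4}\sum_{i\in I}|y_i|\sum_{j\notin I}|y_j|\le C\Lambda^{-2}|y|_w^2.
\]
Next, \eqref{eq:avg} with $c_j=|u_j|\le2\Lambda$ gives $|\mathcal Ry|_w\le(3\|\nabla a\|_\infty\Mb(t_n)+C/\Lambda)|y|_w$. We also have $\|J\zeta\|\le C\|\zeta\|$. Expanding $\|\zeta+hJ\zeta\|^2$ shows that we may take
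\[
\kappa_n=\theta+3\theta^{-1}\|\nabla a\|_\infty\Mb(t_n)+C/\Lambda+Ch.
\]
This is bounded, which settles the finite regime. In the long regime,
\[
h\sum_{n<n_T}\kappa_n\le C+\theta(1+3\|\nabla a\|_\infty)T\le C+\tfrac12\log\Lambda.
\]
Finally $q^2\varsigma^2T\le16q^2c(2k+14)\log N\le\frac12\log\Lambda$ if $c$ is small.
\end{proof}

\subsection{Proof of Proposition \ref{prop:sens}}

\emph{Step 1: change of measure.} Put $W_{n+1}=\sqrt h\,\xi_{n+1}+hg(Y_n)$, and define $Y^s$ by
\begin{equation}\label{eq:Ys}
Y_{n_0}^s=Z+s\zeta,\qquad Y_{n+1}^s=Y_n^s+hb(Y_n^s)+\Sigma(Y_n^s)W_{n+1}.
\end{equation}
Then $Y^0=Y$. Given the past, $W_{n+1}$ is Gaussian with mean $hg(Y_n)$ and covariance $h\,\mathrm{Id}$. If its mean were $hg(Y_n^s)$ instead, $Y^s$ would be the scheme \eqref{EM}. Comparing the two densities gives
\begin{equation}\label{eq:girsanov}
V_{n_0}(Z+s\zeta)=\E\big[G(X^s)\chi(\Theta^s)e^{\Gamma^s}\big].
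\end{equation}
Here $X^s$ and $\Theta^s$ are computed from the fixed past and $Y^s$, and
\[
\Gamma^s=\sum_{n_0\le n<n_T}\Big(\sqrt h\,\xi_{n+1}\cdot\big(g(Y_n^s)-g(Y_n)\big)-\frac h2|g(Y_n^s)-g(Y_n)|^2\Big).
\]

Write $V_{n_0}$ as a Lebesgue integral in $W$. The integrand and its derivatives in the initial value vanish unless the whole path lies in the compact sets $\mathcal G_n$. There they are bounded, for fixed $N$ and $h$, by a polynomial in $W$ times a Gaussian function. So $V_{n_0}$ is $C^{p+1}$, and we may differentiate \eqref{eq:girsanov} under the expectation.

A superscript $(r)$ denotes the $r$-th derivative at $s=0$, for $1\le r\le p+1$. Only the event $\mathcal A=\{\Theta^0\le1\}$ contributes. Let $\tau$ be the first $n\ge n_0$ with $Y_n\notin\mathcal G_n$. On $\mathcal A$ we have $\tau>n_T$.

\emph{Step 2: derivatives of the path.} We measure $Y_n^{(r)}$ in the norm $\|\cdot\|$, and claim that
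\begin{equation}\label{eq:jets}
e_n:=\big\|\one_{\{\tau\ge n\}}Y_n^{(r)}\big\|_{q/r}\le C\Lambda^{6r-3}.
\end{equation}
Differentiating \eqref{eq:Ys} gives
\begin{equation}\label{eq:rec}
Y_{n+1}^{(r)}=Y_n^{(r)}+h\big(JY_n^{(r)}+R_n\big)+\sqrt h\,\big(\mathrm D\Sigma[Y_n^{(r)}]+S_n\big)\xi_{n+1},
\end{equation}
with coefficients evaluated at $Y_n$. The sources $R_n$ and $S_n$ are finite sums of $\mathrm D^lb+(\mathrm D^l\Sigma)g$ and of $\mathrm D^l\Sigma$, respectively, applied to $(Y_n^{(r_1)},\dots,Y_n^{(r_l)})$ with $l\ge2$ and $r_1+\dots+r_l=r$. They vanish for $r=1$.

Suppose that \eqref{eq:jets} holds for lower orders. By Lemma \ref{lem:coef}(i) and H\"older's inequality, the $L^{q/r}$ norms of the sources on $\{\tau>n\}$ are at most $\mathsf S=C\Lambda^{6r-5}$. Given $\mathcal F_n$, the last term in \eqref{eq:rec} is a centred Gaussian vector, so its conditional $L^{q/r}$ norm is at most $\sqrt q$ times its conditional $L^2$ norm. Since $\{\tau>n\}\in\mathcal F_n$, inequality \eqref{eq:mart} yields
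\[
e_{n+1}^2\le\big((1+h\kappa_n)e_n+h\mathsf S\big)^2+q^2h(\varsigma e_n+\mathsf S)^2\le e^{h(2\kappa_n+2q^2\varsigma^2+1/T)}e_n^2+ChT\mathsf S^2.
\]
We have $e_{n_0}\le\sqrt m$. Lemma \ref{lem:coef}(ii) then gives $e_n\le C\Lambda(1+T\mathsf S)$, which is \eqref{eq:jets}.

Now sum \eqref{eq:rec} and \eqref{EM}, stopped at $\tau$, between $n$ and $n'>n\ge n_0$. We use \eqref{eq:mart}, Lemma \ref{lem:coef}(i) and $T\le\Lambda$, and obtain
\begin{align}
\big\|\one_{\mathcal A}(Y_{n'}^{(r)}-Y_n^{(r)})\big\|_{q/r}&\le C\Lambda^{6r-1}\sqrt{t_{n'}-t_n},\label{eq:inc1}\\
\big\|\one_{\mathcal A}\max_i|Y_{i,n'}-Y_{i,n}|\big\|_q&\le C\Lambda^3\sqrt{t_{n'}-t_n}.\label{eq:inc2}
\end{align}
In the second line, the maximum over $i$ costs a factor $N^{1/q}\le\Lambda$.

\emph{Step 3: derivatives of $X$.} By \eqref{eq:l1} and the bound on $|\Xi|$, for $1\le l\le p+1$,
\begin{align*}
|\mathrm D^l\Phi(Z)[\zeta^1,\dots,\zeta^l]|&\le C\Lambda^{D+l+2}\prod_r\|\zeta^r\|,\\
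|(\mathrm D^l\Phi(Z)-\mathrm D^l\Phi(Z'))[\zeta^1,\dots,\zeta^l]|&\le C\Lambda^{D+l+3}\max_i|z_i-z_i'|\prod_r\|\zeta^r\|.
\end{align*}
Combine these with the chain rule, H\"older's inequality and \eqref{eq:jets}--\eqref{eq:inc2}, noting that $q/(r+1)\ge p+1$. On $\mathcal A$, the $L^{p+1}$ norm of $\Phi(Y_n)^{(r)}$ is at most $C\Lambda^{D+6+7r}$. The norm of its increment between $n$ and $n'$ is at most $C\Lambda^{D+6+7r}\sqrt{t_{n'}-t_n}$.

There are at most $C\log N$ dyadic levels. On each level the intervals have total duration at most $T$, and at most one of them satisfies $n<n_0\le n'$. Blocks that lie in the past do not depend on $s$. Summing the squares of the blocks with Minkowski's inequality gives
\begin{equation}\label{eq:X}
\|\one_{\mathcal A}X^{(r)}\|_{p+1}\le C\Lambda^{D+7+7r}\le C\Lambda^{(D+14)r}.
\end{equation}

\emph{Step 4: derivatives of $\Theta$ and $\Gamma$.} Let $Y_*^{(r)}=\one_{\mathcal A}\max_n\|Y_n^{(r)}\|$. Since $(n_T+1)^{r/q}\le\Lambda$, we have $\|Y_*^{(r)}\|_{q/r}\le C\Lambda^{6r-2}$. The exponents in $\Theta$ are quadratic, and on the good sets their first and second derivatives have norm at most $C\Lambda^2$. On $\mathcal A$ the exponentials sum to at most one. Thus $\one_{\mathcal A}|\Theta^{(r)}|$ is bounded by a finite sum of products $C\prod_j\Lambda^2Y_*^{(r_j)}$ with $\sum_jr_j=r$.

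For $\Gamma$, Lemma \ref{lem:coef}(i) and \eqref{eq:jets} give $\|\one_{\{\tau>n\}}g(Y_n)^{(r)}\|_{q/r}\le C\Lambda^{6r-2}$ in the Euclidean norm. The stopped martingale part of $\Gamma^{(r)}$ therefore has $L^{q/r}$ norm at most $C\sqrt T\Lambda^{6r-2}$. The quadratic part has norm at most $CT\Lambda^{6r-4}$. Altogether,
\begin{equation}\label{eq:TG}
\|\one_{\mathcal A}\Theta^{(r)}\|_{p+1}+\|\one_{\mathcal A}\Gamma^{(r)}\|_{p+1}\le C\Lambda^{6r}.
\end{equation}

\emph{Step 5: conclusion.} Differentiate \eqref{eq:girsanov} $p+1$ times at $s=0$, where $\Gamma^0=0$. By \eqref{eq:G}, each term is at most $C\one_{\mathcal A}$ times a product of factors $\lambda|X^{(r)}|$, $|\Theta^{(r)}|$ and $|\Gamma^{(r)}|$, whose orders add up to $p+1$. H\"older's inequality with \eqref{eq:X} and \eqref{eq:TG} bounds its expectation by $C(\lambda\Lambda^{D+14})^{p+1}\le CN^{4\beta(p+1)}$. \qed

\section{Error proofs for independent noise}\label{app:error}

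\subsection{Comparison of the two chains}

Let $X$ and $\widetilde X$ be the vectors of Appendix \ref{app:sens} for the paths $(Z_n)$ and $(\Zt_n)$.

\begin{proposition}\label{prop:compare}
In both regimes, every $G$ satisfying \eqref{eq:G} obeys $|\E G(X)-\E G(\widetilde X)|\le CN^{-k-1}$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:good}, it suffices to compare the expectations of $F$. Let $\Zt_n^-$ be the configuration before merging, so that $\Zt_0^-=Z(0)$. Define $V_n$ with the past $\Zt_0,\dots,\Zt_{n-1}$. Then
\[
\E F(\Zt)-\E F(Z)=\sum_{n\le n_T}\E\big[V_n(\Zt_n)-V_n(\Zt_n^-)\big]+\sum_{n<n_T}\E\big[V_{n+1}(\Zt_{n+1}^-)-V_n(\Zt_n)\big].
\]

A merge of $m$ packets of size $2^l$ consists of $2^l$ moves. Each move takes one particle from each packet, and replaces these $m$ points by a $p$-equivalent family. By Lemma \ref{lem:taylor} and Proposition \ref{prop:sens}, it changes $V_n$ by at most
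\[
C(\delta N^{4\beta})^{p+1}\le CN^{-\beta(p+1)}.
\]
There are at most $N$ merges per step, and hence at most $N^2$ moves.

For the second sum, note that $V_n(\Zt_n)$ is the conditional expectation of $V_{n+1}$ after one Gaussian step from $\Zt_n$. If $\Zt_n\notin\mathcal G_n$, both terms vanish. Otherwise $\sqrt h\,|\Sigma_i|\le C\sqrt h\,\Lambda\le CN^{-5\beta}$. Replace the Gaussian increments by Gauss--Hermite increments one particle at a time, and expand $V_{n+1}$ to order $p$ in that increment. The polynomial terms have equal expectations. By Proposition \ref{prop:sens}, the remainders contribute at most $CN^{-\beta(p+1)}$ per particle.

The total is at most $CN^{K+3-\beta(p+1)}\le CN^{-k-1}$.
\end{proof}

\subsection{Passage to continuous time}

\begin{lemma}\label{lem:euler}
Put $k'=k+3$. There is $K_0$ such that, if $h\le N^{-K_0}$, the solution of \eqref{PS} and the scheme \eqref{EM} can be coupled with
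\[
\Prob\Big(\sup_{t\le T}|Z(t)-Z_{\lfloor t/h\rfloor}|>2N^{-k'}\Big)\le CN^{-k-1}.
\]
The exponent $K_0$ depends only on $k$ in the finite regime, and only on $k,d,a$ in the long regime.
\end{lemma}

\begin{proof}
Realise the $\xi_n$ as the rescaled increments of $\mathbf B=(B_i)_i$. Put $\widehat Z(t)=Z_{\lfloor t/h\rfloor}$. Define $\overline Z$ and $Y$, both starting at $Z(0)$, by
\[
\dd\overline Z=f(\widehat Z)\dd t+\Sigma(\widehat Z)\dd\mathbf B,\qquad
\dd Y=\big(b(Y)+\Sigma(Y)g(\widehat Z)\big)\dd t+\Sigma(Y)\dd\mathbf B.
\]
Let $\tau$ be the minimum of $T$ and the first time at which $\widehat Z$ leaves its good set, or $|\overline Z-\widehat Z|$ or $|Y-\overline Z|$ reaches $N^{-k'}$. After $\tau$, let $Y$ follow \eqref{PS}.

Before $\tau$, the drifts of $Y$ and $\overline Z$ differ by at most $L_*(t)|Y-\widehat Z|$. The same is true of their diffusion matrices, in the Frobenius norm. Here $L_*\le C$ in (M1) and (M2). In (M3), Cauchy--Schwarz gives $L_*(t)\le C_{a,d}(1+|\sigma|+\Mb(t))$. Hence $\int_0^T(1+L_*^2)$ is at most $C$ in the finite regime, and at most $C+C_{a,d}T$ in the long regime.

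We have $\E\one_{\{t<\tau\}}|\overline Z-\widehat Z|^2\le CN\Lambda^2h$. It\^o's formula and Gr\"onwall's lemma give $\E|Y-\overline Z|^2(\tau)\le CN^{K_1}h$. Here $K_1=2$ in the finite regime, and $K_1=K_1(k,d,a)\ge2$ in the long regime. Take $K_0=K_1+3k'$. By Lemma \ref{lem:good}, Gaussian tails and Chebyshev's inequality, respectively, each of the three stopping conditions is triggered with probability at most $CN^{-k-1}$.

Finally, $Y$ solves \eqref{PS} with $\mathbf B$ replaced by $\mathbf B+\int_0^{\cdot\wedge\tau}(g(\widehat Z)-g(Y))\dd t$. The integrand is bounded by $C\Lambda N^{-k'}$. By Girsanov's theorem and Pinsker's inequality, the law of $Y$ on $[0,T]$ is within $C\Lambda\sqrt TN^{-k'}\le CN^{-k-1}$ of the law of $Z(\cdot)$ in total variation. A maximal coupling finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

The argument applies in both regimes.

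\emph{Step 1: cost.} After merging, each cell contains at most $m-1$ packets of each of the at most $1+\log_2N$ sizes. On the event \eqref{eq:good} there are therefore at most $C(\Lambda/\delta)^D\log N$ packets. Evaluating the coefficients costs a constant times the square of this number. Splitting multiplies the number of packets by at most $C\log N$, and each merge removes one. Including the sorting of packets into cells, a step costs at most
\[
C(\Lambda/\delta)^{2D}\log^3N\le CN^{\gamma/2+\beta}\log^3N\le N^\gamma
\]
operations. This proves (a).

\emph{Step 2: test functions.} Let $\varphi\in\mathcal T_\ell$. Multiply it by a smooth cutoff at scale $\Lambda$, equal to one for $v\in[-\Lambda,\Lambda]^{d_2}$ and supported in $(-2\Lambda,2\Lambda)^{d_2}$. Extend the product with period $4\Lambda$ in each component of $v$. Its Fourier coefficients satisfy $|c_\omega|\le C\Lambda^2(1+|\omega|)^{-\ell}$. For configurations with $\max_i|v_i|\le\Lambda$, we obtain
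\begin{equation}\label{eq:fourier}
\Big|N\langle\mu_Z,\varphi\rangle-\sum_{\omega\in\Xi}c_\omega\Phi_\omega(Z)\Big|\le CN\Lambda^{2+2D-\ell}\le CN^{-k-1}.
\end{equation}
On the event \eqref{eq:good}, the argument of $G$ in (b) is thus a linear function of $X$, up to $CN^{-k-1}$ in each coordinate. This linear map has norm at most $C\sqrt L\,\Lambda^{D+2}\log N\le\sqrt L\,\lambda$. Proposition \ref{prop:compare} and Lemma \ref{lem:good} give (b).

\emph{Step 3: coupling.} Let $\mathcal N$ and $\mathcal N'$ be standard Gaussian vectors of the dimension of $X$, independent of $X$ and $\widetilde X$ respectively. For a Borel set $S$, the function $G(y)=\Prob(y+\mathcal N/\lambda\in S)$ satisfies $|\mathrm D^rG|\le C_r\lambda^r$, with $C_r$ independent of the dimension. By Proposition \ref{prop:compare}, the laws of $X+\mathcal N/\lambda$ and $\widetilde X+\mathcal N'/\lambda$ are within $CN^{-k-1}$ in total variation.

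Couple these two vectors maximally, and extend the coupling to the chains by disintegration. With probability $1-CN^{-k-1}$ the vectors agree, all coordinates of $\mathcal N$ and $\mathcal N'$ have modulus at most $\log N$, and both chains satisfy \eqref{eq:good}. Each coordinate of $X-\widetilde X$ then has modulus at most $2\lambda^{-1}\log N$. By \eqref{eq:fourier},
\begin{equation}\label{eq:raw}
N\sup_{t\le T}\|\mu_t^h-\nu_t\|_{-\ell}\le C\Lambda^{2D+2}\lambda^{-1}\log^2N+CN^{-k-1}\le N^{-2\beta}.
\end{equation}
This proves (c).

\emph{Step 4: continuous time.} Under the coupling of Lemma \ref{lem:euler}, with probability $1-CN^{-k-1}$,
\begin{equation}\label{eq:raw2}
N\sup_{t\le T}\|\mu_t-\mu_t^h\|_{-\ell}\le C\Lambda^2\sqrt N\,N^{-k-3}\le N^{-k-1}.
\end{equation}
This transfers (b) to $\mu$. Gluing the two couplings transfers (c). \qed

\subsection{Proof of Theorem \ref{thm:uniform}}

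We work in the long regime. The number of packets is constant after $T=T_N$, so the cost bound follows from Step 1 above.

\emph{Step 1: times $t\le T$.} The components of $v$ belong to $\mathcal T_\ell$. By \eqref{eq:raw}, the mean velocities of the two chains differ by at most $CN^{-1-2\beta}$. Their frames therefore differ by at most $CTN^{-1-2\beta}$. The class $\mathcal T_\ell$ is invariant under translations in $x$, and all velocities are bounded by $\Lambda$. Hence
\[
\sup_{t\le T}\|\mu_t^{h,\flat}-\nu_t^\flat\|_{-\ell}\le C\Lambda^2TN^{-1-2\beta}\le\tfrac12N^{-1-\beta}.
\]
If $h\le N^{-K_0}$, then \eqref{eq:raw2} gives the same bound for $\mu^\flat$. The rounding of $t$ adds only $h\Lambda$ to the difference of the frames.

\emph{Step 2: times $t\ge T$.} Recall that $\sigma^2\le\am/2$. By Proposition \ref{prop:flock}, whose proof also covers $\xi=0$, the process $e^{\am t_n/2}M_n^2$ is a supermartingale for both chains. For \eqref{CS}, It\^o's formula shows that the drift of $M^2$ is at most $(\sigma^2-2\am)M^2$, so the same holds in continuous time. By the maximal inequality, with probability $1-CN^{-k-1}$ each process satisfies
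\[
M(t)\le CN^{(k+1)/2}e^{-\am t/4}=CN^{-3}e^{-\am(t-T)/4}\qquad\text{for all }t\ge0.
\]
The mean velocity is a martingale, and Doob's inequality gives
\[
\E\sup_{t\ge T}|\vb(t)-\vb(T)|^2\le Ce^{-\am T/2}=CN^{-k-7}.
\]
So with probability $1-CN^{-k-1}$ it changes by at most $N^{-3}$ after time $T$.

We have $|u_i|\le\sqrt NM$, and no merging takes place after $T$. In the frame of its flock, each particle therefore moves by at most $CN^{-5/2}$ in phase space after time $T$. Each of the three measures $\mu^\flat$, $\mu^{h,\flat}$ and $\nu^\flat$ then stays within $C\Lambda^2N^{-5/2}$ of its value at $T$, in the norm $\|\cdot\|_{-\ell}$. Together with Step 1 this proves the theorem. \qed

\end{document}
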